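\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\defeq{\stackrel{\mathrm{def}}{=}}
\newcommand{\smin}{\sigma_{\mathrm{min}}}
\newcommand{\sr}{\mathrm{srank}}
\newcommand{\Tr}[1]{\mathrm{Tr}\left[ #1 \right]}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\begin{document}

\title{Sharper Restricted Invertibility Estimates from Schur Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two restricted invertibility estimates of Marcus, Spielman and Srivastava, with their exact constants: the Schatten 4-norm bound and the Jacobi bound.
The proof visits the columns in an arbitrary order, and keeps or discards each one by comparing two numbers.
It uses only the inverse of a block matrix and one application of the Cauchy--Schwarz inequality.
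\end{abstract}

\section{Introduction}

A matrix of rank $k$ has $k$ linearly independent columns.
The Restricted Invertibility Principle of Bourgain and Tzafriri \cite{BT} makes this fact robust.
Let $B$ be a nonzero real $d \times m$ matrix, and write $B_S$ for the matrix formed by its columns in $S \subset [m]$.
The principle provides a large set $S$ for which the \emph{least singular value}
\[
\smin(B_S) \defeq \min_{\norm{x}=1} \norm{B_S x}
\]
is large.
In the versions of Vershynin \cite{Vershynin} and of Spielman and Srivastava \cite{SS}, the size of $S$ is governed by the \emph{stable rank} $\norm{B}_F^2/\norm{B}^2$.
Later work \cite{MSS,NY,Ravichandran,Xie} allows larger quantities, such as the \emph{Schatten 4-norm stable rank}
\[
\sr_4(B) \defeq \frac{\left(\sum_i \sigma_i^2\right)^2}{\sum_i \sigma_i^4},
\]
where the $\sigma_i$ are the singular values of $B$.

Our subject is the following result of Marcus, Spielman and Srivastava \cite[Theorem 4.1]{MSS}.

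\begin{theorem}\label{thm:main}
Let $B$ be a nonzero $d \times m$ matrix and let $\kappa = \sr_4(B)$.
For every positive integer $k \le \kappa$, some set $S \subset [m]$ of size $k$ satisfies
\begin{equation}\label{eqn:main}
\smin(B_S)^2 \ge \left(1-\sqrt{\frac{k}{\kappa}}\right)^2 \frac{\norm{B}_F^2}{m}.
\end{equation}
\end{theorem}

In the isotropic case $BB^T = I$, where $\kappa = d$, they also prove the stronger \emph{Jacobi bound} \cite[Theorem 5.1]{MSS}:
\begin{equation}\label{eqn:jacobiIso}
\smin(B_S)^2 \ge \frac{\left(\sqrt{d(m-k)}-\sqrt{k(m-d)}\right)^2}{m^2}.
\end{equation}
Two routes to these estimates are known to us.
\begin{enumerate}
\item
The proofs in \cite{MSS} compute the expected characteristic polynomial of a random selection of columns.
They bound its zeros with the barrier method of \cite{BSS}, and then pass to a single selection through an interlacing family.
Each of the two bounds has its own family.
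Xie \cite{Xie} extends this approach to weighted columns.

\item
Ravichandran \cite{Ravichandran} works with principal submatrices of $B^TB$, and obtains a common generalization of the two bounds.
Section 3 of his paper contains the simplest earlier argument that we know, and the closest to ours.
It deletes one index at a time while moving a barrier.
In each step, an average over all remaining indices shows that some deletion does as well as differentiating the characteristic polynomial, and a concavity estimate shows how far differentiation lets the barrier move.
\end{enumerate}

The proof given here has no polynomials, no average over candidate indices, and no moving barrier.
We fix the target eigenvalue at the start and show that \emph{any} given index can be settled at once, by either keeping it or discarding it.
Our potential function, the trace of an inverse, is the one used in \cite{BSS,Ravichandran}.
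What is new is this two-way step, which takes the place of both the interlacing argument and the barrier shift estimate.

In Section~\ref{sec:pd}, we use this step to prove that deleting at most $\Tr{M^{-1}}$ indices from a positive definite matrix $M$ is enough to push all of its eigenvalues above $1$.
The statement can also be deduced from \cite[Section 3]{Ravichandran}; our contribution is the proof.

In Section~\ref{sec:schatten}, we obtain Theorem~\ref{thm:main} by taking $M$ to be a shifted and scaled copy of $B^TB$.
In Section~\ref{sec:alg}, we observe that the proof finds $S$ in $O(md^2+d^3)$ arithmetic operations.
The algorithm of \cite{MSS} takes $O(kmd^{\omega+1})$, where $\omega$ is the exponent of matrix multiplication.

In Section~\ref{sec:jacobi}, a different choice of the shift and scale gives \eqref{eqn:jacobiIso}, in Ravichandran's more general form.

\section{Preliminaries}

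\subsection{Notation}

For symmetric matrices, $X \succ Y$ means that $X-Y$ is positive definite.
We write $X[S]$ for the principal submatrix of $X$ indexed by $S$.
The empty matrix is positive definite and has trace $0$.

The columns of $B$ are $u_1,\dots,u_m$, and its Gram matrix is $G \defeq B^TB$.
Thus $\norm{B}_F^2 = \Tr{G}$ and
\[
\kappa \defeq \sr_4(B) = \frac{\Tr{G}^2}{\Tr{G^2}} \le \mathrm{rank}(B) \le \min(d,m).
\]
If $|S| = k \le d$, then $\smin(B_S)^2$ is the least eigenvalue of $G[S]$.
It is also the $k$th largest eigenvalue of $\sum_{i \in S} u_iu_i^T$, which is how the bounds are phrased in \cite{MSS}.

\subsection{Schur Complements}

We need one standard fact.
It holds equally with the roles of the two diagonal blocks exchanged.

\begin{lemma}\label{lem:schur}
Let $X = \begin{pmatrix} P & Q \\ Q^T & R \end{pmatrix}$ be symmetric with $P \succ 0$, and let $C = R - Q^TP^{-1}Q$ be the Schur complement of $P$.
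Then $X \succ 0$ if and only if $C \succ 0$.
In that case, with $Y = P^{-1}Q$,
\[
X^{-1} = \begin{pmatrix} P^{-1} + YC^{-1}Y^T & -YC^{-1} \\ -C^{-1}Y^T & C^{-1} \end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Both claims follow from $E^TXE = \begin{pmatrix} P & 0 \\ 0 & C \end{pmatrix}$, where $E = \begin{pmatrix} I & -Y \\ 0 & I \end{pmatrix}$.
\end{proof}

\section{The Positive Definite Case: Keeping or Discarding an Index}\label{sec:pd}

\begin{theorem}\label{thm:pd}
For every $m \times m$ positive definite matrix $M$, there is a set $S \subset [m]$ such that
\[
M[S] \succ I \qquad \text{and} \qquad m - |S| \le \Tr{M^{-1}}.
\]
\end{theorem}

Think of $\Tr{M^{-1}}$ as a budget from which each discarded index costs $1$.
If we cannot afford to discard the last index, we subtract $1$ from its diagonal entry and eliminate it, and this turns out to cost nothing.

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial.
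Split off the last index, and write
\[
M = \begin{pmatrix} L & v \\ v^T & a \end{pmatrix},
\qquad s = a - v^TL^{-1}v > 0,
\qquad q = \norm{L^{-1}v}^2 .
\]
By Lemma~\ref{lem:schur},
\begin{equation}\label{eqn:budget}
\Tr{M^{-1}} = \Tr{L^{-1}} + \frac{q+1}{s}.
\end{equation}

\emph{If $s \le q+1$, discard the index.}
The inductive hypothesis for $L$ gives $S \subset [m-1]$ with $M[S] = L[S] \succ I$ and
\[
m - |S| \le \Tr{L^{-1}} + 1 \le \Tr{M^{-1}}.
\]

\emph{If $s > q+1$, keep the index.}
Let $\widetilde M$ be $M$ with $a$ replaced by $a-1$.
The Schur complement of $L$ in $\widetilde M$ is $s-1>0$, so $\widetilde M \succ 0$.
Hence $a-1>0$, and the other Schur complement
\[
K = L - \frac{vv^T}{a-1}
\]
is positive definite.
Its inverse is the upper left block of $\widetilde M^{-1}$, so Lemma~\ref{lem:schur} gives
\[
\Tr{K^{-1}} = \Tr{L^{-1}} + \frac{q}{s-1} < \Tr{L^{-1}} + \frac{q+1}{s} = \Tr{M^{-1}},
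\]
where the inequality is a rearrangement of $s>q+1$.
The inductive hypothesis for $K$ gives $T \subset [m-1]$ with $K[T] \succ I$ and $m-1-|T| \le \Tr{K^{-1}}$.
Take $S = T \cup \{m\}$, so that $m-|S| \le \Tr{M^{-1}}$.
The last diagonal entry of $M[S]-I$ is $a-1>0$, and its Schur complement is $K[T]-I \succ 0$.
Therefore $M[S] \succ I$.
\end{proof}

\section{The General Case and the Schatten 4-norm}\label{sec:schatten}

Rescaling $B$ does not change $\kappa$, and it multiplies both sides of \eqref{eqn:main} by the same factor.
After multiplying $G$ by $\Tr{G}/\Tr{G^2}$, we may therefore assume that
\begin{equation}\label{eqn:normal}
\Tr{G} = \Tr{G^2} = \kappa .
\end{equation}
The Cauchy--Schwarz step in the next lemma corresponds to the use of Jensen's inequality in \cite[Section 4]{MSS}.

\begin{lemma}\label{lem:shift}
Assume \eqref{eqn:normal}.
For all $\alpha, b > 0$, there is a set $S \subset [m]$ with $G[S] \succ bI$ and
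\begin{equation}\label{eqn:size}
|S| \ge \frac{\kappa}{1+\alpha} - \frac{b}{\alpha}\left(m - \frac{\kappa}{1+\alpha}\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_m \ge 0$ be the eigenvalues of $G$, and let $D = \sum_i \lambda_i/(\lambda_i+\alpha)$.
Theorem~\ref{thm:pd}, applied to $M = (G+\alpha I)/(b+\alpha)$, gives a set $S$ with $G[S] \succ bI$ and
\[
|S| \ge m - \sum_{i=1}^m \frac{b+\alpha}{\lambda_i+\alpha} = D - \frac{b}{\alpha}(m-D).
\]
The right side is increasing in $D$, and by Cauchy--Schwarz,
\[
D \ge \frac{\left(\sum_i \lambda_i\right)^2}{\sum_i \lambda_i(\lambda_i+\alpha)} = \frac{\kappa}{1+\alpha}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound is trivial for $k=\kappa$, so suppose that $\epsilon \defeq \sqrt{k/\kappa} < 1$.
Under \eqref{eqn:normal}, the right side of \eqref{eqn:main} is $b = (1-\epsilon)^2\kappa/m$.
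Lemma~\ref{lem:shift} with $\alpha = (1-\epsilon)/\epsilon$ gives a set $S$ with $G[S] \succ bI$ and
\[
|S| \ge \frac{\kappa}{1+\alpha} - \frac{bm}{\alpha} = \epsilon\kappa - \epsilon(1-\epsilon)\kappa = k .
\]
Every $k$-element subset of $S$ satisfies \eqref{eqn:main}.
\end{proof}

\subsection{A Faster Algorithm}\label{sec:alg}

The proof is now complete; this subsection and the next are not needed for either bound.

To run the induction of Theorem~\ref{thm:pd}, it suffices to maintain the inverse of the current matrix.
In the notation of that proof, write
\[
M^{-1} = \begin{pmatrix} N & w \\ w^T & p \end{pmatrix}.
\]
Lemma~\ref{lem:schur} gives $p = 1/s$, $w = -pL^{-1}v$ and $N = L^{-1} + ww^T/p$.
So we discard the last index exactly when $p(1-p) \le \norm{w}^2$, and the next inverse is
\begin{equation}\label{eqn:updates}
L^{-1} = N - \frac{ww^T}{p} \quad \text{if we discard,}
\qquad
K^{-1} = N + \frac{ww^T}{1-p} \quad \text{if we keep.}
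\end{equation}

For the matrix in Lemma~\ref{lem:shift}, these updates can be carried out in dimension $d$.
When the indices $1,\dots,j$ remain, we store the current inverse as $\rho I - B_{[j]}^T W B_{[j]}$, where $\rho = (b+\alpha)/\alpha$ and $W$ is a symmetric $d \times d$ matrix.
At the start, $j=m$ and $W = \rho\,(BB^T+\alpha I)^{-1}$.
Setting $z = Wu_j$, we have
\[
p = \rho - u_j^Tz, \qquad w = -B_{[j-1]}^Tz, \qquad \norm{w}^2 = z^T\Big(\sum_{i<j}u_iu_i^T\Big)z .
\]
By \eqref{eqn:updates}, discarding $j$ replaces $W$ by $W + zz^T/p$, and keeping $j$ replaces $W$ by $W - zz^T/(1-p)$.
If we also maintain $\sum_{i<j}u_iu_i^T$, each column takes $O(d^2)$ operations.
Including the initial inversion, the total is $O(md^2+d^3)$ operations in exact real arithmetic.

\subsection{Determinantal Processes}

The two updates in \eqref{eqn:updates} are familiar from another setting.
When $M \succ I$, they are the formulas for conditioning the determinantal point process with kernel $M^{-1}$ on whether it contains the last index.
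They underlie the sequential samplers of \cite{LGD,Poulson}, in which that index is chosen with probability $p$.

For an arbitrary $M \succ 0$, we can imitate these samplers by discarding the last index with probability $\min(p,1)$.
The output still satisfies $M[S] \succ I$, because this part of the proof of Theorem~\ref{thm:pd} only requires $s>1$ when an index is kept.
By \eqref{eqn:updates}, the expected next inverse equals $N$ if $p<1$, and is at most $N$ in the semidefinite order otherwise.
Induction then gives
\[
\Pr\left[i \notin S\right] \le (M^{-1})_{ii} \qquad \text{for every } i \in [m].
\]
Summing over $i$ recovers Theorem~\ref{thm:pd}.

\section{The Case of Few Columns: The Jacobi Bound}\label{sec:jacobi}

In proving Theorem~\ref{thm:main}, we dropped a positive term from \eqref{eqn:size}.
Retaining it gives the following bound, which is due to Ravichandran \cite{Ravichandran} in this generality.
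When $BB^T=I$ we have $\kappa = \norm{B}_F^2 = d$, and it becomes \eqref{eqn:jacobiIso}.

\begin{theorem}\label{thm:jacobi}
Let $B$ be a nonzero $d \times m$ matrix and let $\kappa = \sr_4(B)$.
For every positive integer $k \le \kappa$, some set $S \subset [m]$ of size $k$ satisfies
\[
\smin(B_S)^2 \ge \frac{\left(\sqrt{\kappa(m-k)}-\sqrt{k(m-\kappa)}\right)^2}{m^2}\cdot\frac{\norm{B}_F^2}{\kappa}.
\]
\end{theorem}

\begin{proof}
As before, we may assume \eqref{eqn:normal}.
Write $\kappa = m\sin^2\theta$ and $k = m\sin^2\phi$ with $0<\phi\le\theta\le\pi/2$.
The desired lower bound is then $b = \sin^2(\theta-\phi)$.
If $k=\kappa$, then $b=0$.
If $\kappa=m$, then $\Tr{(G-I)^2}=0$, so $G=I$.
Any set of size $k$ works in these two cases, so assume that $\phi<\theta<\pi/2$.

Define the positive numbers
\[
x = \sqrt{(1-b)\kappa} = \sqrt{m}\,\sin\theta\cos(\theta-\phi),
\qquad
y = \sqrt{b(m-\kappa)} = \sqrt{m}\,\cos\theta\sin(\theta-\phi).
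\]
Then $x-y = \sqrt{m}\sin\phi = \sqrt{k}$.
Take $\alpha = y/\sqrt{k}$, so that $1+\alpha = x/\sqrt{k}$.
The right side of \eqref{eqn:size} equals
\[
\frac{(1-b)\kappa}{1+\alpha} - \frac{b(m-\kappa)}{\alpha}
= \frac{x^2}{1+\alpha} - \frac{y^2}{\alpha}
= \sqrt{k}\,(x-y) = k .
\]
Lemma~\ref{lem:shift} thus gives a set of size at least $k$ with $G[S] \succ bI$, and we pass to a subset of size $k$.
\end{proof}

Neither choice of parameters requires $k$ to be an integer.
Making these choices for a real number $t \in (k-1,k]$ in place of $k$ gives $|S| \ge t$, and hence $|S| \ge k$.
Since there are only finitely many sets, we may let $t$ decrease to $k-1$.
So Theorems~\ref{thm:main} and~\ref{thm:jacobi} remain true with $k-1$ in place of $k$ in the lower bounds.
For Theorem~\ref{thm:main}, this refinement appears in \cite{Xie}.
It differs from the closing remark of \cite{MSS} on zeros of Jacobi polynomials, in which $d$ is replaced by $d+1$, and which we do not reprove.

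\end{document}
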